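\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inf}{\mathrm{inf}}
\newcommand{\Sup}{\mathrm{sup}}

\title{Sorting Finite Automata Faster than Partition Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indexing a finite automaton for pattern matching starts with sorting its states co-lexicographically. For automata with $n$ states and $m$ transitions, Becker et al.\ (ESA 2023) used partition refinement to solve two versions of this task in $O(m\log n)$ time: computing a Wheeler preorder of an NFA, and computing a minimum chain partition of the smallest-width co-lex order of a DFA. The only other bound known to us that can be better on arbitrary DFAs is $O(m+n^2)$ (Cotumaccio, ISAAC 2023).

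We improve on all of these bounds. For NFAs, we decide whether a Wheeler preorder exists, and compute it, in optimal $O(m)$ time. For DFAs, we compute the order and a minimum chain partition in $O(m\sqrt{\log n})$ time. The running time for DFAs drops to $O(m)$ when $m\ge n^{1+\varepsilon}$ for a constant $\varepsilon>0$, and also when $m\le n+O(n/\sqrt{\log n})$. Both algorithms are deterministic and work over integer alphabets. Whether every DFA can be sorted in linear time remains open.
\end{abstract}

\section{Introduction}

A string can be indexed for pattern matching by sorting its prefixes, and this sorting takes linear time. When the text is replaced by a finite automaton, as happens for pangenome graphs, the situation changes: under standard hardness assumptions, no index built in polynomial time answers queries in strongly subquadratic time on all inputs~\cite{EMT21}. Efficient indexes therefore rely on the states being sortable, at least in part. This paper is about the cost of sorting them. We write $n$ for the number of states and $m$ for the number of transitions.

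Gagie et al.~\cite{GMS17} identified the automata whose states can be totally ordered in the manner of the prefixes of a string, the \emph{Wheeler automata}. Alanko et al.~\cite{ADPP20} sort a Wheeler DFA in linear time by sorting one of its spanning trees. For NFAs, deciding whether a Wheeler order exists is NP-complete~\cite{GT19}, even with out-degree at most three~\cite{Has26}. Alanko et al.~\cite{ADPP21} avoided this obstacle by merging states that are equivalent under backward bisimulation and sorting the quotient, in $O(mn^2)$ time. Becker et al.~\cite{BCC23} called the result a \emph{Wheeler preorder}, and called the automata that have one \emph{quasi-Wheeler}. They reduced the time to $O(m\log n)$ with an ordered version of the partition refinement algorithm of Paige and Tarjan~\cite{PT87}. Their algorithm is still the one used to sort an NFA in recent work on Wheeler determinization~\cite{BGPT26}.

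Cotumaccio and Prezza~\cite{CP21} extended indexing to all automata through partial \emph{co-lex orders}. Their index is built from a partition of the order into chains, and it is faster when there are fewer chains. For DFAs they computed an optimal order and partition in $O(m^2+n^{5/2})$ time. Kim et al.~\cite{KOP23} reduced this task to sorting the infimum and supremum of the strings reaching each state, and obtained the bounds $O(mn)$ and $O(n^2\log n)$. To our knowledge, the best bounds since then are $O(m\log n)$, by Becker et al.~\cite{BCC23}, and $O(m+n^2)$, by Cotumaccio~\cite{Cot23}, who asked whether $O(m)$ is possible.

\paragraph{Our contributions.}
We improve both theorems of Becker et al. The first improvement is optimal.

\begin{theorem}\label{thm:nfa}
Given an NFA $\A$ with $m$ transitions, we can decide in $O(m)$ time whether $\A$ is quasi-Wheeler and, if it is, compute its Wheeler preorder.
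\end{theorem}

The starting point is the spanning tree method of~\cite{ADPP20}. An arbitrary spanning tree of an NFA can order states wrongly, so we represent each state by a canonical string, the smallest among its shortest ones. These strings never contradict a Wheeler preorder, but they leave ties. We show that the ties in one group of states can be broken once those in a single parent group have been broken, so one traversal suffices. Unlike the algorithm of~\cite{BCC23}, ours does not compute the bisimulation quotient of the inputs that it rejects.

Our second result concerns the order $\prec_\A$ of Definition~\ref{def:colex}, which is the smallest-width co-lex order of an input-consistent DFA. The algorithm does not need input-consistency.

\begin{theorem}\label{thm:dfa}
Given a DFA $\A$ with $n$ states and $m$ transitions, we can sort the infimum and supremum strings of its states, and compute a minimum chain partition of $\prec_\A$, in time
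\[
O\!\left(m+(m-n+1)\cdot\frac{\log n}{\max\{\sqrt{\log n},\ \log(m/n)\}}\right).
\]
\end{theorem}

This bound is always $O(m\sqrt{\log n})$. It is $O(m)$ if $m\ge n^{1+\varepsilon}$ or $m\le n+O(n/\sqrt{\log n})$. In particular it is never worse than $O(m+n^2)$.

The algorithm has two phases. The first repeatedly discards a quarter of the states. It follows the recursive approach of Cotumaccio~\cite{Cot23}, and uses the string types of Ko and Aluru~\cite{KA05} and the pair compression of Je\.z~\cite{Jez15}. Discarded states are kept as unlabeled vertices, so the number of edges never grows. The second phase contains the main new idea. By determinism, a class of tied states with many backward paths is much smaller than the class where those paths end. Classes with few paths can be written out and solved separately. Combining the two facts, one scan of the edges shrinks every unresolved class by a factor $2^{\Omega(\sqrt{\log n})}$. Turning a surplus of edges over vertices into faster progress per scan is in the spirit of the spanning tree algorithm of Fredman and Tarjan~\cite{FT87}.

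Theorem~\ref{thm:dfa} answers Cotumaccio's question only in the two ranges above. We prove neither a linear bound for all DFAs nor a lower bound, and we have not implemented the algorithms.

\section{Notation and Preliminaries}

We write $[k]=\{1,\dots,k\}$, and logarithms are binary. The model is the word RAM with words of $\Theta(\log m)$ bits. The \emph{rank} of an element in an ordered collection is its position among the distinct elements. Radix sort ranks $k$ constant-length tuples of integers of magnitude $O(K)$ in $O(k+K)$ time.

\paragraph{Strings and Orders.}
The alphabet is $\Sigma=[\sigma]$. As in~\cite{BCC23}, every letter labels a transition, so $\sigma\le m$. The symbol $\#$ is smaller than all letters. Finite strings over $\Sigma$ are compared \emph{co-lexicographically}, that is, from right to left, with a proper suffix being smaller. Infinite strings extend to the right and are compared lexicographically. For a total preorder $\preceq$, we write $u\prec v$ if $u\preceq v$ and not $v\preceq u$.

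\paragraph{Finite Automata.}
An NFA $\A=(Q,\delta,s)$ has states $Q$, transitions $\delta\subseteq Q\times\Sigma\times Q$ and a source $s$. It is a DFA if no two transitions with the same letter leave the same state. Let $S_u$ be the set of strings spelled by walks from $s$ to $u$, and let $P(u)$ be the set of states with a transition into $u$. As in~\cite{BCC23}, no transition enters $s$ and all states are reachable from $s$. Hence $n\le m+1$. We assume $n\ge2$.

An NFA is \emph{input-consistent} if all transitions entering a state $u$ carry the same letter $\lambda(u)$; we set $\lambda(s)=\#$. Every quasi-Wheeler NFA is input-consistent, and the property can be tested in $O(m)$ time. We therefore assume it in the rest of this section and in Section~\ref{sec:nfa}.

\paragraph{Forward-Stable Partitions.}
A partition of $Q$ is \emph{forward-stable} if any two states in the same part have the same letter $\lambda$ and have predecessors in the same set of parts. There is a coarsest forward-stable partition, which all others refine~\cite[Appendix~A]{BCC23}. We write $\approx$ for its equivalence relation. Induction on the length of strings shows that $u\approx v$ implies $S_u=S_v$.

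\paragraph{Wheeler Preorders and Quasi-Wheeler NFAs.}
A Wheeler preorder is a Wheeler order of the quotient $\A/_\approx$, viewed as a preorder on $Q$~\cite{BCC23}. Spelled out, with the second Wheeler axiom in contrapositive form, this reads as follows.

\begin{definition}
A total preorder $\preceq$ on $Q$ is a \emph{Wheeler preorder} if:
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item its equivalence classes are those of $\approx$;
\item $\lambda(u)<\lambda(v)$ implies $u\prec v$;
\item if $u\prec v$ and $\lambda(u)=\lambda(v)$, then $u'\preceq v'$ for all $u'\in P(u)$ and $v'\in P(v)$.
\end{enumerate}
An NFA that has a Wheeler preorder is \emph{quasi-Wheeler}.
\end{definition}

Every Wheeler NFA is quasi-Wheeler, but not conversely~\cite{ADPP21,BCC23}.

\section{Shortest Strings for Wheeler Preorders of NFAs}\label{sec:nfa}

We define a total preorder $\trianglelefteq$ on the states of any NFA, and prove that it is the only candidate for a Wheeler preorder.

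Let $\alpha_u$ be the co-lexicographically smallest among the shortest strings of $S_u$, and let $K_\alpha=\{u\in Q:\alpha_u=\alpha\}$. We will use that
\begin{equation}\label{eq:parent}
\alpha_u=\beta a\quad\text{implies}\quad a=\lambda(u)\ \text{ and }\ P(u)\cap K_\beta\neq\emptyset .
\end{equation}
Indeed, some $u'\in P(u)$ has $\beta\in S_{u'}$. If $\alpha_{u'}\ne\beta$, then $\alpha_{u'}a\in S_u$ is shorter than $\beta a$, or equally long and smaller, which is impossible. By~\eqref{eq:parent}, the strings $\alpha_u$ are closed under prefixes and form a trie with at most $n$ nodes.

\paragraph{Algorithm.}
The algorithm sorts the trie and then breaks the ties inside each $K_\alpha$ by a number $\rho$. When it processes $K_{\beta a}$, it distinguishes the predecessors in $K_\beta$ by their $\rho$. For any other predecessor it records only the side of $K_\beta$ on which that predecessor lies.

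\begin{algo}[Candidate preorder]\label{alg:nfa}\leavevmode
\begin{enumerate}
\item Build the trie of the strings $\alpha_u$ and sort its nodes co-lexicographically.
\item Set $\rho(s)=1$. Process the other nodes $\beta a$ by increasing length. For $w\in Q$ let
\[
\tau_\beta(w)=\begin{cases}-\infty&\text{if }\alpha_w<\beta,\\ \rho(w)&\text{if }\alpha_w=\beta,\\ +\infty&\text{if }\alpha_w>\beta.\end{cases}
\]
For $u\in K_{\beta a}$, let $\lo(u)$ and $\hi(u)$ be the minimum and maximum of $\tau_\beta$ on $P(u)$. Let $\rho(u)$ be the lexicographic rank of $(\lo(u),\hi(u))$ among the pairs of the states in $K_{\beta a}$.
\item Set $u\trianglelefteq v$ if $\alpha_u<\alpha_v$, or if $\alpha_u=\alpha_v$ and $\rho(u)\le\rho(v)$.
\end{enumerate}
\end{algo}

\paragraph{Analysis.}
The first lemma holds whether or not $\A$ is quasi-Wheeler.

\begin{lemma}\label{lem:invariant}
If $u\approx v$, then $\alpha_u=\alpha_v$ and $\rho(u)=\rho(v)$.
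\end{lemma}
\begin{proof}
The first equality follows from $S_u=S_v$. We prove the second by induction on $|\alpha_u|$. It is clear for $K_\varepsilon=\{s\}$. Let $\alpha_u=\beta a$. By the first equality and the induction hypothesis, $\tau_\beta$ is constant on every class of $\approx$. Since $P(u)$ and $P(v)$ meet the same classes, $u$ and $v$ receive the same pair $(\lo,\hi)$.
\end{proof}

The next lemma is a variant of the relation between Wheeler orders and strings studied in~\cite{ADPP21}.

\begin{lemma}\label{lem:monotone}
If $\preceq$ is a Wheeler preorder and $u\preceq v$, then $\alpha_u\le\alpha_v$.
\end{lemma}
\begin{proof}
We use induction on $|\alpha_u|$. The claim is clear if $u=s$ or $u\approx v$, so let $s\ne u\prec v$. By (W2), $\lambda(u)\le\lambda(v)$, and a strict inequality gives $\alpha_u<\alpha_v$. If both letters equal $a$, then \eqref{eq:parent} gives $u'\in P(u)$ and $v'\in P(v)$ with $\alpha_u=\alpha_{u'}a$ and $\alpha_v=\alpha_{v'}a$. By (W3), $u'\preceq v'$. By induction $\alpha_{u'}\le\alpha_{v'}$, and the claim follows.
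\end{proof}

We can now show that the little information kept by $\tau_\beta$ is enough.

\begin{lemma}\label{lem:candidate}
Every Wheeler preorder $\preceq$ equals $\trianglelefteq$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:invariant} and~\ref{lem:monotone}, it suffices to show that $u,v\in K_\alpha$ and $u\prec v$ imply $\rho(u)<\rho(v)$. We use induction on $|\alpha|$. There is nothing to prove for $\alpha=\varepsilon$, so let $\alpha=\beta a$.

By the same two lemmas and the induction hypothesis, $w\preceq w'$ implies $\tau_\beta(w)\le\tau_\beta(w')$. Hence (W3) gives
\[
\lo(u)\le\hi(u)\le\lo(v)\le\hi(v).
\]
Thus $\rho(u)\le\rho(v)$, and equality forces all four values to coincide. Suppose that they do. Their common value is finite, because $u$ has a predecessor in $K_\beta$ by~\eqref{eq:parent}. So all states of $P(u)\cup P(v)$ lie in $K_\beta$ and have the same $\rho$. By the induction hypothesis they lie in a single class $T$ of $\approx$.

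Every state equivalent to $u$ or to $v$ then has letter $a$, and has predecessors in $T$ and nowhere else. Merging the classes of $u$ and $v$ therefore keeps the partition forward-stable. This contradicts the fact that $\approx$ is coarsest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nfa}]
By Lemma~\ref{lem:candidate}, $\A$ is quasi-Wheeler exactly when $\trianglelefteq$ is a Wheeler preorder. Condition (W2) holds for $\trianglelefteq$ by construction. By Lemma~\ref{lem:invariant}, each class of $\trianglelefteq$ is a union of classes of $\approx$, so (W1) holds exactly when the classes of $\trianglelefteq$ form a forward-stable partition. Appendix~\ref{app:nfa} shows how to run Algorithm~\ref{alg:nfa}, and how to test forward-stability and (W3), in $O(m)$ time.
\end{proof}

\section{Shrinking and Class Sizes for Width-Optimal Co-lex Orders of DFAs}\label{sec:dfa}

In this section $\A$ is a DFA that need not be input-consistent.

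\begin{definition}\label{def:colex}
For states $u,v$, let $u\prec_\A v$ if $\alpha<\beta$ for all $\alpha\in S_u$ and $\beta\in S_v$. A \emph{chain} is a set of states that is totally ordered by $\prec_\A$.
\end{definition}

For input-consistent DFAs, $\prec_\A$ is the co-lex order of smallest width~\cite{CP21}. Following~\cite{Cot23}, we add a loop labeled $\#$ at $s$. Let $W_u$ be the set of infinite strings read by walking backwards from $u$. The \emph{infimum} and \emph{supremum} strings of $u$ are $\Inf_u=\min W_u$ and $\Sup_u=\max W_u$.

\begin{lemma}[Kim et al.~\cite{KOP23}]\label{lem:chains}
For distinct states, $u\prec_\A v$ if and only if $\Sup_u\le\Inf_v$. Given the ranks of all $2n$ infimum and supremum strings in their joint order, a minimum chain partition can be computed in $O(n)$ time.
\end{lemma}

Appendix~\ref{app:chains} recalls the proof, which does not use input-consistency.

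\paragraph{Outline.}
We describe the infima by a \emph{system} of equations on strings. Lemma~\ref{lem:shrink} reduces the number of unknowns of a system by a constant factor in linear time. Lemma~\ref{lem:passes} sorts a system with few scans when it has far fewer unknowns than edges. We apply the first lemma until the second becomes efficient, and treat the suprema symmetrically.

\paragraph{Systems.}
\begin{definition}
A \emph{system} is a directed multigraph in which every vertex has an outgoing edge and is either a \emph{terminal} or a \emph{gate}. The gates induce an acyclic subgraph, and each terminal $u$ has an integer label $\lambda(u)$. A \emph{class} is the set of terminals with a given label.

A \emph{hop} is a walk with at least one edge whose first and last vertices are terminals and whose inner vertices are gates. We write $N(u)$ for the set of ends of hops starting at $u$. The system is \emph{deterministic} if distinct hops that start in the same class always end at distinct terminals.
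\end{definition}

The \emph{value} $x_u$ of a terminal $u$ is the smallest string of terminal labels spelled by an infinite walk from $u$. The values satisfy
\begin{equation}\label{eq:system}
x_u=\lambda(u)\cdot\min_{v\in N(u)}x_v .
\end{equation}
They are the only solution, since \eqref{eq:system} determines the prefixes of length $\ell$ from those of length $\ell-1$. To \emph{sort} a system is to compute the ranks of its values.

The \emph{size} of a system is its number of edges, and its \emph{excess} is $\sum_v(\mathrm{outdeg}(v)-1)$, summed over all vertices. A system is \emph{compact} if no gate has out-degree one. A compact system with $k$ terminals and excess $e$ has at most $e$ gates, so its size is at most $k+2e$. We always replace labels, including tuples used as labels, by their ranks. Labels therefore lie in $[k]$.

Let $\mu(u)=\min_{v\in N(u)}\lambda(v)$, which is the second symbol of $x_u$. We use three operations.
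\begin{itemize}
\item To \emph{prune}, process the gates in reverse topological order and give each the smallest label among its out-neighbors. Then, at every vertex, keep only the edges to out-neighbors of smallest label. Exactly those hops from $u$ survive that end at label $\mu(u)$, so the values do not change.
\item To \emph{relabel}, replace $\lambda$ by labels $\lambda'$ such that every new class lies within an old class, and $x_u\le x_v$ implies $\lambda'(u)\le\lambda'(v)$.
\item To \emph{refine}, prune and then relabel each terminal $u$ by $(\lambda(u),\mu(u))$. Afterwards, all hops starting in one new class end in one old class.
\end{itemize}
All three preserve determinism, and pruning and refining take linear time. Relabeling preserves the order of the values, including equalities. This is the case of the following lemma in which the graph is unchanged and $w_c$ is the old label.

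\begin{lemma}\label{lem:recode}
Let $\Sys$ be a system with values $x$. Let $\Sys'$ be a system on a subset of the terminals of $\Sys$, with labels $\lambda'$, hop ends $N'$ and values $x'$. Suppose that $x_u\le x_v$ implies $\lambda'(u)\le\lambda'(v)$, and that every class $c$ of $\Sys'$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item there is a non-empty finite string $w_c$ with $x_u=w_c\cdot\min_{v\in N'(u)}x_v$ for all $u\in c$;
\item $x$ is constant on $c$, and $N'(u)=\{u\}$ for all $u\in c$.
\end{enumerate}
Then $x'_u\le x'_v$ if and only if $x_u\le x_v$, for all terminals $u,v$ of $\Sys'$.
\end{lemma}

\paragraph{Shrinking a System.}
The next lemma does not require determinism. Its proof, and that of Lemma~\ref{lem:recode}, are in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:shrink}
Given a compact system $\Sys$ with $k$ terminals and excess $e$, we can compute in $O(k+e)$ time a compact, possibly empty, system $\Sys'$ with at most $3k/4$ terminals and excess at most $e$. If $\Sys$ is deterministic, so is $\Sys'$. Once $\Sys'$ is sorted, we can sort $\Sys$ in $O(k+e)$ further time.
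\end{lemma}

Applying the lemma until no terminal is left takes $O(\log 2k)$ rounds, in which the numbers of terminals decrease geometrically.

\begin{corollary}\label{cor:basic}
A compact system with $k$ terminals and excess $e$ can be sorted in $O(k+e\log 2k)$ time.
\end{corollary}

\paragraph{Heavy and Light Classes.}
Now let the system be deterministic, and fix an integer $D\ge2$. We repeat the following pass.

\begin{algo}[One pass]\label{alg:pass}\leavevmode
\begin{enumerate}
\item Refine the system, and call the result $\Sys$.
\item Call a class $C$ of $\Sys$ \emph{heavy} if more than $D|C|$ hops start in $C$, and \emph{light} otherwise.
\item Build a system $\Sys^-$ without gates, on the same terminals and with the same labels. A terminal $u$ in a light class has one edge to each element of $N(u)$. A terminal in a heavy class has only a loop.
\item Sort $\Sys^-$ by Corollary~\ref{cor:basic}, and relabel $\Sys$ by the resulting ranks.
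\end{enumerate}
\end{algo}

In the next two lemmas, $\lambda$, $N$ and $x$ refer to $\Sys$ as it is after Step~1, and $y$ denotes the values of $\Sys^-$. For each terminal $u$, fix $f(u)\in N(u)$ with $x_u=\lambda(u)x_{f(u)}$. We first check that Step~4 is a valid relabeling. Since $y_u$ starts with $\lambda(u)$, only monotonicity needs proof.

\begin{lemma}\label{lem:valid}
If $x_u\le x_v$, then $y_u\le y_v$. Moreover, $y_u=\lambda(u)y_{f(u)}$ for every $u$ in a light class.
\end{lemma}
\begin{proof}
We show by induction on $\ell$ that $x_u\le x_v$ implies $y_u[1..\ell]\le y_v[1..\ell]$. The case $\ell=0$ is trivial. For $\ell\ge1$, we have $\lambda(u)\le\lambda(v)$, and we are done if this inequality is strict. If $u$ and $v$ lie in the same heavy class, then $y_u=y_v=\lambda(u)^\omega$.

Suppose they lie in the same light class. By induction, $f(u)$ minimizes $y_w[1..\ell-1]$ over $w\in N(u)$. So $y_u[1..\ell]=\lambda(u)y_{f(u)}[1..\ell-1]$, and likewise for $v$. As $x_{f(u)}\le x_{f(v)}$, the induction hypothesis gives the claim.

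The second statement follows because $f(u)$ minimizes $y$ over $N(u)$.
\end{proof}

Call a class \emph{open} if it contains two terminals with different values. All our operations preserve equality of values, so this notion does not depend on which of the successive systems is used to measure it.

\begin{lemma}\label{lem:progress}
If all open classes have at most $q$ terminals before a pass, then all open classes have fewer than $q/D$ terminals after it.
\end{lemma}
\begin{proof}
First let $C$ be an open heavy class of $\Sys$. By Step~1, all hops from $C$ end in one class $C_0$ of the system before the pass. By determinism they end at distinct terminals, so $|C_0|>D|C|$. If $u,v\in C$ have different values, then so do $f(u),f(v)\in C_0$. Hence $C_0$ is open, and $|C|<q/D$.

Now let $C'$ be an open class after the pass, that is, a maximal set of terminals with the same $y$. Let $\ell(C')$ be the length of the longest common prefix of the strings $x_u$ with $u\in C'$. It is finite because $C'$ is open. We prove $|C'|<q/D$ by induction on $\ell(C')$.

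If $C'$ lies in a heavy class, then that class is open and the first paragraph applies. Otherwise $C'$ lies in a light class. By Lemma~\ref{lem:valid}, $f$ maps $C'$ into a single class $C''$ of the system after the pass. By determinism, $f$ is injective on $C'$. The identity $x_u=\lambda(u)x_{f(u)}$ shows that $C''$ is open and that $\ell(C'')<\ell(C')$. Therefore $|C'|\le|C''|<q/D$.
\end{proof}

\begin{lemma}\label{lem:passes}
For every integer $D\ge2$, a deterministic system with $k\ge1$ terminals and size $M$ can be sorted in $O\big((M+Dk\log 2k)(1+\log_D k)\big)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:progress}, no class is open after $\lceil\log_D k\rceil$ passes. The labels are then the ranks of the values. A pass never increases the size of the system. The system $\Sys^-$ has at most $Dk$ edges, so Step~4 takes $O(Dk\log 2k)$ time. Steps~1 to~3 take $O(M+Dk)$ time, as shown in Appendix~\ref{app:impl}.
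\end{proof}

\paragraph{Computing the Co-lex Order.}
It remains to combine the two phases.

\begin{proof}[Proof of Theorem~\ref{thm:dfa}]
Build a system without gates whose terminals are the states. Let $\lambda(u)$ be the smallest symbol on a transition entering $u$, counting the loop at $s$. For each transition from $v$ to $u$ with symbol $\lambda(u)$, add an edge from $u$ to $v$. The infima satisfy~\eqref{eq:system}, so they are the values. The system is deterministic, because two edges into $v$ from the same class would be two equally labeled transitions leaving $v$. It is built in $O(m)$ time, and its excess is at most $e:=m-n+1$.

If $e=0$, we sort the system by Corollary~\ref{cor:basic}. Otherwise let
\[
g=\max\{\sqrt{\log n},\ \log(m/n)\}\ge 1,
\]
and apply Lemma~\ref{lem:shrink} until the number $k$ of terminals is at most $2e/2^g$. There are two cases.
\begin{itemize}
\item If $g=\log(m/n)$, then $m\ge2n$ and $e\ge m/2$. So $n=m/2^g\le2e/2^g$, and no round is needed.
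\item If $g=\sqrt{\log n}$, the rounds with $k>e$ cost $O(n)$ in total. They are followed by $O(g)=O((\log n)/g)$ rounds that cost $O(e)$ each.
\end{itemize}
The remaining system is deterministic and has size $O(e)$. If it is not empty, apply Lemma~\ref{lem:passes} with an integer $D\ge2$ of order $2^{g/2}$. Since $g\ge\sqrt{\log n}$,
\[
Dk\log 2k=O\big(e\,2^{-g/2}\log n\big)=O(e),
\qquad \log_D k=O\big((\log n)/g\big).
\]
Lifting the ranks back through the rounds costs as much as the rounds themselves. The infima are thus sorted in $O(m+e(\log n)/g)$ time. Reversing the order of $\Sigma\cup\{\#\}$ sorts the suprema in the same time.

To merge the two orders, keep in each of the two original systems just one edge out of every terminal, leading to a neighbor of smallest rank. This does not change the values, and both systems now have excess zero. In such a system each terminal starts only one infinite walk, so the values do not depend on the order of the symbols. We take the disjoint union of the two systems, with labels in $\Sigma\cup\{\#\}$ in the original order, and sort it in $O(m)$ time by Corollary~\ref{cor:basic}. Lemma~\ref{lem:chains} then yields a minimum chain partition.
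\end{proof}

\appendix

\section{Deferred Material for Section~\ref{sec:nfa}}\label{app:nfa}

\paragraph{Building and Sorting the Trie.}
A breadth-first search gives the layers $L_d=\{u:|\alpha_u|=d\}$. One radix sort of all states by layer and letter gives the rank of each $\lambda(u)$ among the letters of its layer. Let $\id(u)$ be the rank of $\alpha_u$ among the strings of its layer, so $\id(s)=1$. By~\eqref{eq:parent}, for $u\in L_d$ with $d\ge1$, $\id(u)$ is the rank within $L_d$ of the pair
\[
\big(\lambda(u),\ \min\{\id(w):w\in P(u)\cap L_{d-1}\}\big).
\]
The second component identifies the parent of $\alpha_u$ in the trie. With letters replaced by their ranks in the layer, sorting these pairs costs $O(|L_d|+|L_{d-1}|)$. The trie is therefore built in $O(m)$ time.

The nodes of a trie over an integer alphabet can be sorted co-lexicographically in linear time~\cite[Theorem~2]{FLMM09}. This is also the case $e=0$ of Corollary~\ref{cor:basic}: each node is labeled by its last letter and points to its parent, and the root is labeled $\#$ and has a loop.

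\paragraph{Computing $\rho$.}
Once the trie is sorted and layer $d-1$ is done, each required value $\tau_\beta(w)$ takes constant time, and one is needed per transition. Encode $-\infty$ by $0$ and $+\infty$ by $|L_{d-1}|+1$. Sorting the triples $(\id(u),\lo(u),\hi(u))$ for $u\in L_d$ gives $\rho$ on $L_d$ in $O(|L_d|+|L_{d-1}|)$ time. A final radix sort numbers the classes of $\trianglelefteq$ in order.

\paragraph{Verification.}
One radix sort of the transitions gives, for each state, the sorted list of the distinct classes of its predecessors. States in one class have the same letter. So the partition is forward-stable exactly when every state has the same list as the first state of its class. Each comparison costs at most the length of the state's own list, plus a constant.

If this test succeeds, we check (W3). For every two consecutive classes with the same letter, the last entry in the list of the earlier class must be at most the first entry in the list of the later one. These lists are non-empty, so the condition for all other pairs follows by transitivity. The total time is $O(m)$.

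\section{Deferred Material for Section~\ref{sec:dfa}}

\subsection{Data Structure Details}\label{app:impl}

Given integer keys on the terminals, we can compute the smallest key in $N(u)$ for all $u$ in linear time, by evaluating the gates in reverse topological order.

We can also make a system compact in linear time. In reverse topological order, find for each gate of out-degree one the first vertex after it that is not such a gate. Redirect its incoming edges to that vertex and delete the gate. This preserves the hops, with their endpoints, and the excess.

For Step~2 of Algorithm~\ref{alg:pass}, first delete the gates that lie on no hop. In reverse topological order, count the walks that lead from each gate through gates to a terminal. By determinism every count is at most $k$, so it fits in a word. Summing over outgoing edges gives the number of hops from each terminal, and hence from each class.

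For Step~3, make the system compact and enumerate the hops from each terminal $u$ of a light class by depth-first search. The leaves of the search tree are the hops from $u$, and every inner node other than the root has at least two children. The search therefore takes time proportional to the number of hops. This is $O(Dk)$ over all light classes.

\subsection{Deferred Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:recode}]
For a terminal $u$ of $\Sys'$, let $f(u)$ minimize $x$ over $N'(u)$, and put
\[
z_u=\lambda'(u)\,\lambda'(f(u))\,\lambda'(f(f(u)))\cdots .
\]
If $x_u=x_v$, then $\lambda'(u)=\lambda'(v)$, and $x_{f(u)}=x_{f(v)}$ by (a) or (b). Iterating gives $z_u=z_v$.

If $x_u<x_v$, we prove $z_u<z_v$ by induction on the length of the longest common prefix of $x_u$ and $x_v$. We have $\lambda'(u)\le\lambda'(v)$, and a strict inequality suffices. Otherwise $u$ and $v$ lie in one class $c$, which must satisfy (a). Removing $w_c$ gives $x_{f(u)}<x_{f(v)}$, with a shorter common prefix. Hence $z_{f(u)}<z_{f(v)}$ and $z_u<z_v$.

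So $z$ is ordered exactly like $x$. In particular, $f(u)$ minimizes $z$ over $N'(u)$. Thus $z$ solves the equations~\eqref{eq:system} of $\Sys'$, and $z=x'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
There are three steps, each taking time linear in the size $O(k+e)$.

\medskip\noindent\emph{Step 1: separating equal consecutive labels.}
Define the key of an infinite string $x$ with first symbol $a$ by
\[
\kappa(x)=\begin{cases}
(a,0,t)&\text{if $x$ starts with $a^tb$, where $b<a$},\\
(a,1,0)&\text{if }x=a^\omega,\\
(a,2,-t)&\text{if $x$ starts with $a^tb$, where $b>a$}.
\end{cases}
\]
A lexicographically smaller key implies a smaller string. Moreover, unless $x=a^\omega$, deleting the first symbol of $x$ changes its key.

To compute $\kappa(x_u)$ for all $u$, prune the system, which also labels the gates. Let $H$ consist of the edges whose endpoints have equal labels. The sinks of $H$ are the terminals $v$ with $\mu(v)\ne\lambda(v)$. Call such a sink a \emph{descent} if $\mu(v)<\lambda(v)$. Measure the length of a walk by the number of terminals on it. Since $x_u$ is the smallest string spelled from $u$, there are three cases, with $a=\lambda(u)$.
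\begin{itemize}
\item If $u$ reaches a descent in $H$, the key is $(a,0,t)$, where $t$ is the length of a shortest such walk.
\item Otherwise, if $H$ has an infinite walk from $u$, the key is $(a,1,0)$.
\item Otherwise the key is $(a,2,-t)$, where $t$ is the length of a longest walk from $u$ in $H$.
\end{itemize}
A backward breadth-first search from the descents, with weights $0$ and $1$, handles the first case. On the vertices that it does not reach, repeatedly delete sinks while computing longest walks. The terminals deleted are those of the third case, and the terminals left are those of the second. In all cases $t\le k$.

Relabel each $u$ by $\kappa(x_u)$, obtaining $\Sys_1$. Call the terminals of the second case \emph{constant}. In $\Sys_1$, and in all later relabelings, they form a union of classes, and each of these classes has a single value. Let $k_1$ be the number of non-constant terminals. For such a terminal, the new $\mu(u)$ is the key of $x_u$ with its first symbol deleted. Hence $\mu(u)\ne\lambda(u)$ in $\Sys_1$.

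\medskip\noindent\emph{Step 2: turning terminals into gates.}
Form a multigraph on the labels of $\Sys_1$, with an arc from $\lambda(u)$ to $\mu(u)$ for each non-constant terminal $u$. It has $k_1$ arcs and no loops. As in~\cite{Jez15}, assign the labels one at a time to a side $A$ or $B$, each time cutting at least half of the arcs between the current label and earlier ones. After swapping the sides if necessary, at least $k_1/4$ arcs go from $A$ to $B$. Let $X$ be the set of terminals corresponding to these arcs.

Refine $\Sys_1$ and then prune once more, obtaining $\Sys_2$. In $\Sys_2$:
\begin{itemize}
\item $X$ is a union of classes;
\item no hop goes from $X$ to $X$, because hops from $X$ end at terminals whose $\Sys_1$-label is in $B$;
\item every $N(u)$ lies within the class with label $\mu(u)$.
\end{itemize}
Obtain $\Sys_3$ by declaring the elements of $X$ to be gates, and labeling every other terminal by its pair $(\lambda(u),\mu(u))$ from $\Sys_2$. The gates are still acyclic, since a cycle among them would contain a hop of $\Sys_2$ from $X$ to $X$.

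The new labels are the first two symbols of the values of $\Sys_2$, so they are monotone. Consider a class $c$ of $\Sys_3$ with label $(a,b)$. If the class of $\Sys_2$ with label $b$ is disjoint from $X$, the hops from $c$ are unchanged, and condition (a) of Lemma~\ref{lem:recode} holds with $w_c=a$. Otherwise the hops from $c$ are exactly the concatenations of two hops of $\Sys_2$, the second starting at label $b$. Then (a) holds with $w_c=ab$. So the order of the remaining terminals is preserved.

Suppose $\Sys_2$ is deterministic, and take two hops of $\Sys_3$ from $c$ with the same end. In the first case they are hops of $\Sys_2$ from one class, so they coincide. In the second case their second halves start in one class of $\Sys_2$ and have the same end, so these halves coincide. The same argument then applies to the first halves. Hence $\Sys_3$ is deterministic.

\medskip\noindent\emph{Step 3: removing constant terminals.}
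All constant terminals are still terminals of $\Sys_3$. Call their labels constant. Prune $\Sys_3$, and delete all terminals and gates with a constant label. Label each remaining terminal $u$ by its pair $(\lambda(u),\mu(u))$ from $\Sys_3$. If $\mu(u)$ is constant, replace the outgoing edges of $u$ by a loop. After pruning, the out-neighbors of a terminal $u$ have label $\mu(u)$, and those of a gate have the gate's own label. So no other remaining vertex points to a deleted one.

The new labels are monotone. A new class with constant $\mu$ satisfies condition (b) of Lemma~\ref{lem:recode}, and any other class satisfies (a) with $w_c=\lambda(u)$. Determinism is preserved, because the hops from a new class are either distinct loops or old hops from one old class. Finally make the system compact, and call it $\Sys'$.

The system $\Sys'$ has $k_1-|X|\le3k/4$ terminals. No step adds a vertex or increases an out-degree, so the excess does not grow.

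\medskip\noindent\emph{Lifting the ranks.}
Suppose $\Sys'$ is sorted. Each class of $\Sys_3$ is either constant or fully present in $\Sys'$. So we sort $\Sys_3$ by the pairs (label in $\Sys_3$, rank in $\Sys'$), with second component $0$ for constant terminals.

Next, for a terminal $u$ of $\Sys_2$ outside $X$, let $r(u)$ be its rank in $\Sys_3$. For $u\in X$, let $r(u)=\min_{v\in N(u)}r(v)$, which is defined because $N(u)$ avoids $X$. Since $X$ is a union of classes, \eqref{eq:system} shows that the pairs $(\lambda(u),r(u))$ sort $\Sys_2$. The values of $\Sys_2$ are ordered like those of $\Sys$.
\end{proof}

\subsection{From Sorted Strings to Chains}\label{app:chains}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
Encode a finite string by reversing it and appending $\#^\omega$. This preserves the order and maps $S_u$ into $W_u$. Since all states are reachable, every finite prefix of a string of $W_u$ is a prefix of an encoded string of $S_u$.

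If $\Sup_u\le\Inf_v$, then $\alpha\le\beta$ for all $\alpha\in S_u$ and $\beta\in S_v$. The inequality is strict, since $S_u$ and $S_v$ are disjoint in a DFA. If $\Sup_u>\Inf_v$, the two strings differ at a finite position. Extending their prefixes gives $\alpha\in S_u$ and $\beta\in S_v$ with $\alpha>\beta$.

For the chain partition, process the states $v$ by increasing $(\Inf_v,\Sup_v)$. Append $v$ to any chain whose last state $u$ has $\Sup_u\le\Inf_v$, and open a new chain if there is none. Keep a pool of the available chains, and keep the others in buckets indexed by the rank of their last supremum. Buckets are emptied into the pool as $\Inf_v$ grows, so the total time is $O(n)$.

When a chain is opened for $v$, the last state $u$ of every existing chain satisfies $\Inf_u\le\Inf_v<\Sup_u$. These states are therefore pairwise incomparable, and none precedes $v$. If $v\prec_\A u$, then $\Inf_u=\Inf_v=\Sup_v<\Sup_u$, which contradicts the processing order. So these states and $v$ form an antichain with one element per chain, and the number of chains is minimum.
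\end{proof}

\end{document}
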